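\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Zeroes on weighted projective spaces beyond the weight one]{Maximum number of zeroes on weighted projective spaces over a finite field, beyond the weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nardi and San-Jos\'e found the largest number of $\fq$-rational zeroes of a weighted homogeneous polynomial when one of the weights is $1$. We extend their upper bound to arbitrary weights, for every field and every degree, with a leading coefficient that is optimal for all telescopic weights. When the weights lie in the semigroup generated by two of them, we determine the maximum exactly. The formula holds in all degrees and dimensions once $q$ exceeds a constant depending only on the two generators. It holds for every $q$ on planes, and whenever the degree is a multiple of all the weights. This proves the values conjectured for $\PP(2,3,5)$. The maximum is attained by products of variables and binomials, and we show that this fails on $\PP(3,4,5)$.
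\end{abstract}

\maketitle

\section{Introduction}

Let $\fq$ be a finite field, let $m\geq1$, and let $w=(w_0,\dots,w_m)$ be a vector of positive integers. We grade $\fq[x_0,\dots,x_m]$ by $\deg x_i=w_i$, and call its homogeneous elements \emph{forms}. The associated weighted projective space $\PP(w)$ has $p_m=(q^{m+1}-1)/(q-1)$ rational points. For a positive integer $d$ in the semigroup $\gen{w}$ generated by the weights, Aubry, Castryck, Ghorpade, Lachaud, O'Sullivan and Ram \cite{ACGLOR} asked for the value of
\[
e_q(d;w):=\max\bigl\{|V_{\PP(w)}(f)(\fq)| : f\neq0 \text{ a form of degree } d\bigr\}.
\]
When it is positive, $p_m-e_q(d;w)$ is the minimum distance of the weighted projective Reed--Muller code of degree $d$.

For $w=(1,\dots,1)$ the answer is due to Serre \cite{Serre} and S{\o}rensen \cite{Sorensen}. After partial results in \cite{ACGLOR,AP,CNS}, Nardi and San-Jos\'e proved the following strong form of a conjecture of \cite{ACGLOR}.

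\begin{thm}[{\cite[Theorem 1.2]{NS}}]\label{t:NS}
If $1=w_0\leq w_1\leq\dots\leq w_m$, then
\[
e_q(d;w)=\min\bigl\{p_m,\ \ceil{d/w_1}q^{m-1}+p_{m-2}\bigr\}.
\]
\end{thm}

Much less is known if no weight equals $1$. In \cite[Section 4]{NS} the case $m=1$ is solved, and an upper bound, usually far from sharp, is given under a coprimality condition involving $q-1$. A recursive construction of the codes when $\gcd(w_0,q-1)=1$ appears in \cite{NS2}. Already for $\PP(2,3,5)$, the values
\begin{equation}\label{eq:conj}
\begin{gathered}
e_q(7;2,3,5)=2q+1,\qquad e_q(10;2,3,5)=e_q(12;2,3,5)=3q,\\
e_q(30;2,3,5)=7q-4\quad(q\geq5)
\end{gathered}
\end{equation}
were left as conjectures, the first three in \cite[Example 4.5]{NS} and the last in \cite{ACGLOR}.

Our first goal is to remove the hypothesis $w_0=1$ from the upper bound. The weights may be listed in any order. Set
\[
\gamma_i:=\gcd(w_0,\dots,w_i),\qquad n_i:=\gamma_{i-1}/\gamma_i\quad(1\leq i\leq m).
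\]
The \emph{degree} of $b\in\NN^{m+1}$ is that of the monomial $x^b$. We define
\[
\|b\|:=\min\{b_0,1\}+\sum_{i=1}^m\ceil{b_i/n_i},\qquad \kappa(d):=\max\{\|b\| : \deg b=d\}.
\]
As in \cite{KP}, we call $w$ \emph{telescopic} if $n_iw_i\in\gen{w_0,\dots,w_{i-1}}$ for all $i\geq1$.

\begin{thm}\label{t:A}
For every $w$, every $q$ and every positive $d\in\gen w$,
\[
e_q(d;w)\leq\min\bigl\{p_m,\ \kappa(d)\,q^{m-1}+p_{m-2}\bigr\}.
\]
If $w$ is telescopic, then the coefficient $\kappa(d)$ is optimal for every $d$: as $q$ grows, $e_q(d;w)=\kappa(d)q^{m-1}+O(q^{m-2})$.
\end{thm}

For weights in increasing order, $\kappa(d)\leq\lfloor(d-w_0)/w_1\rfloor+1$. Hence Theorem~\ref{t:A} contains the upper bound of Theorem~\ref{t:NS}, and it sharpens \cite[Proposition 4.6]{NS} while dropping its coprimality condition. Every $w$ with $w_0=1$ is telescopic, and so are, for instance, $(2,3,5)$, $(4,6,5)$ and $(6,10,15)$.

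Our second goal is the exact value. Theorem~\ref{t:NS} covers the semigroups $\gen w$ with one generator, and we treat those with two. After dividing by the greatest common divisor and reordering, this means that
\begin{equation}\label{eq:two}
\gcd(w_0,w_1)=1\quad\text{and}\quad w_2,\dots,w_m\in\gen{w_0,w_1}.
\end{equation}
All vectors with smallest weight $1$ or $2$ reduce to this form. Call $b\in\NN^{m+1}$ \emph{admissible} if, for each $j\geq2$ with $b_j>0$, the weight $w_j$ lies in $\gen{w_i : i\in\{0,1\},\ b_i>0}$. We write $t_+=\max\{t,0\}$.

\begin{thm}\label{t:B}
Assume \eqref{eq:two}, and let $d\in\gen w$ be positive. Then
\[
e_q(d;w)=p_m-\min_b\ \Bigl(q+1-\ceil{\frac{b_0}{w_1}}-\ceil{\frac{b_1}{w_0}}\Bigr)_{\!+}\ \prod_{j=2}^m(q-b_j)_+,
\]
where $b$ runs over the admissible vectors of degree $d$, in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item those among $w_2,\dots,w_m$ that are at most $w_0w_1$ are all equal;
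\item $d$ is divisible by $\min\{w_0w_1,w_2,\dots,w_m\}$;
\item $q\geq(3w_0w_1)^9$.
\end{enumerate}
\end{thm}

Case (i) contains Theorem~\ref{t:NS} and all planes satisfying \eqref{eq:two}, for every $q$ and $d$. In particular it proves \eqref{eq:conj}. Case (ii) contains the degrees divisible by $\operatorname{lcm}(w)$, the main setting of \cite{ACGLOR}. The threshold in (iii) depends on neither $d$ nor $m$, so it covers all degrees, including those comparable to $q$. For given $w_0,w_1$, only finitely many pairs $(q,d)$ remain, since the formula is correct, with value $p_m$, when $d>w_0w_1q$. We expect it to hold for these pairs too, but we have not proved this. On the other hand, some condition on the semigroup is necessary. The maximum in Theorem~\ref{t:B} is attained by products of variables and binomials, and Proposition~\ref{p:345} shows that this is false for $w=(3,4,5)$.

As in \cite{NS}, we start from the footprint bound \cite{GH} and Delorme's reduction \cite{Delorme}, and we compare exponent vectors by exchanging variables. We also average over twists, an idea used by Aubry and Perret \cite{AP}. The footprint is too weak for polynomials that are essentially monic in a variable $x$. In \cite{NS} these are handled by Serre's bound, which is not available here. Instead we divide a homogenization of $x^q-x$ by the polynomial and study the remainder (Lemma~\ref{l:division}). This is in the spirit of R\'edei's work on fully reducible polynomials \cite{Redei} and of Geil's computation of the second weight of Reed--Muller codes \cite{Geil}.

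Section~\ref{s:prelim} collects the counting tools. Theorem~\ref{t:A} is proved in Section~\ref{s:A} and Theorem~\ref{t:B} in Section~\ref{s:B}. Section~\ref{s:ex} treats $\PP(2,3,5)$ and $\PP(3,4,5)$.

\section{Preliminaries}\label{s:prelim}

For a polynomial $f$ over $\fq$, let $\pi(f)$ be the proportion of rational points of the affine space at which $f$ does not vanish. A rational point of $\PP(w)$ has exactly $q-1$ representatives in $\fq^{m+1}$ (see \cite{Perret,ACGLOR}). So for a form of positive degree,
\begin{equation}\label{eq:pi}
|V_{\PP(w)}(f)(\fq)|=p_m-\frac{q^{m+1}}{q-1}\,\pi(f).
\end{equation}
Set
\[
\psi(0):=1,\qquad \psi(t):=\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac{t-1}{q}\Bigr)_{\!+}\quad(t\geq1).
\]
For $t\geq1$, the inequality $\pi(f)\geq\psi(t)$ says that $f$ has at most $tq^{m-1}+p_{m-2}$ zeroes. We use freely that $\psi(t+1)\leq(1-t/q)_+\leq\psi(t)$ and $\psi(t+1)\leq(1-1/q)\psi(t)$. If nonnegative integers $k_i$ have sum at most $t$, then
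\begin{equation}\label{eq:spread}
\prod_i(1-k_i/q)_+\geq\psi(t),\quad\text{unless one $k_i$ equals $t$ and $2\leq t\leq q$.}
\end{equation}
This follows from $\prod(1-k_i/q)_+\geq1-\sum k_i/q$ and from $(q-k)(q-t+k)\geq(q-1)(q-t+1)$ for $0<k<t$.

The first lemma is the counting form of Delorme's reduction.

\begin{lem}\label{l:delorme}
Let $f$ be a form, and let $\tilde f$ be obtained by replacing each power $x_m^b$ by $x_m^{\ceil{b/n_m}}$. Then $\tilde f$ is a form for the weights $(w_0,\dots,w_{m-1},n_mw_m)$, and $\pi(\tilde f)=\pi(f)$.
\end{lem}

\begin{proof}
We may assume $\gamma_m=1$. Then $n=n_m$ divides $w_0,\dots,w_{m-1}$ and is prime to $w_m$, so the exponents of $x_m$ in $f$ are congruent modulo $n$. Thus $f$ has the same zeroes as $\tilde f(x_0,\dots,x_{m-1},x_m^n)$, and $\tilde f$ is homogeneous for $(w_0/n,\dots,w_{m-1}/n,w_m)$. Consequently $c\mapsto\pi(\tilde f|_{x_m=c})$ is constant on each coset of the $w_m$-th powers in $\fq^*$. The map $c\mapsto c^n$ permutes these cosets and fixes $0$.
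\end{proof}

\begin{lem}\label{l:foot}
Let $x^b$ be the leading monomial of a form $f$ for the lexicographic order with $x_m>\dots>x_0$. Let $k_0,\dots,k_m$ be the terms of the sum defining $\|b\|$. Then $\pi(f)\geq\prod_i(1-k_i/q)_+$.
\end{lem}

\begin{proof}
The polynomial $\tilde f$ has degree $k_m$ in $x_m$. If $h$ is its leading coefficient, then $\pi(f)=\pi(\tilde f)\geq(1-k_m/q)_+\pi(h)$. Conclude by induction, the case of one variable being clear.
\end{proof}

\begin{lem}\label{l:twist}
Let $P$ be a set of indices, and suppose that $u$ divides $w_j$ for all $j\in P$. For $c\in\fq^P$, let $f_c$ be obtained from the form $f$ by substituting $c_jy^{w_j/u}$ for $x_j$, $j\in P$, where $y$ has weight $u$. Then the mean of $\pi(yf_c)$ over all $c$ is $(1-1/q)\pi(f)$.
\end{lem}

\begin{proof}
For fixed $y\neq0$, the point $(c_jy^{w_j/u})_{j\in P}$ runs once over $\fq^P$.
\end{proof}

By a \emph{linear power} we mean a nonzero constant times a power of a linear form over $\fq$.

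\begin{lem}\label{l:second}
Let $F\in\fq[X_1,\dots,X_s]$ have ordinary degree $t$, with $2\leq t\leq q$. If its part of degree $t$ is not a linear power, then $\pi(F)\geq\psi(t)$.
\end{lem}

\begin{proof}
Necessarily $s\geq2$. For $t<q$, the words of minimum weight of the Reed--Muller code of order $t$ are products of $t$ parallel affine forms \cite{DGM}, and the next weight is $(q-1)(q-t+1)q^{s-2}$ \cite{Erickson,Geil}. For $t=q$, the minimum distance is $(q-1)q^{s-2}$ \cite{DGM}. In that case $F$ is not the zero function, since otherwise $F=\sum c_i(X_i^q-X_i)$, whose top part is $(\sum c_iX_i)^q$.
\end{proof}

We end with the weighted line; compare \cite[Section 4.1]{NS}. Let $y,z$ have coprime weights $u,v$. The rational points of $\PP(u,v)$ are $(1:0)$, $(0:1)$, and one point for each value of $\zeta=z^u/y^v$ in $\fq^*$. For $e=iu+jv$ with $i,j\in\NN$, the integer
\[
\ell(e):=\ceil{i/v}+\ceil{j/u}
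\]
depends only on $e$. The function $\ell$ is subadditive, $\ell(e)\geq e/(uv)$, and $\ell(e+uv)=\ell(e)+1$. One can take $i,j>0$ exactly when $\ell(e)\geq2$, and this is so for every integer $e>uv$. A nonzero form $g(y,z)$ of degree $e$ can be written $y^iz^jG(y^v,z^u)$ with $i<v$, $j<u$ and $G$ an ordinary binary form. So it has at most $\ell(e)$ zeroes, that is,
\begin{equation}\label{eq:line}
\pi(g)\geq\psi(\ell(e)).
\end{equation}

\section{Proof of the upper bound}\label{s:A}

Both main theorems rest on the following statement in three variables.

\begin{lem}\label{l:division}
Let $y,z,x$ have weights $u,v,a$, with $\gcd(u,v)=1$ and $u\nmid a$. Let
\[
f=y^ix^t+\sum_{k=1}^tc_k(y,z)x^{t-k},\qquad 2\leq t\leq q,
\]
be a form satisfying one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\deg_zc_k<ku$ for all $k$;
\item $\deg_zc_k<(k+1)u$ for all $k$, the weight $u$ divides $\deg f$, and $f$ is nonzero at $q(q-t)$ or more rational points of $\PP(u,v,a)$ with $yz\neq0$.
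\end{enumerate}
Then $\pi(yf)\geq(1-1/q)\psi(t)$.
\end{lem}

\begin{proof}
For $y,z\in\fq^*$, the number of distinct roots of $f(y,z,\cdot)$ in $\fq$ depends only on $\zeta$. Write it as $t-D_\zeta$, and let $D=\sum_\zeta D_\zeta$. Let $\rho$ be the number of zeroes of $f$ among the $q$ rational points with $z=0$ and $y\neq0$. As $u\nmid a$, Lemma~\ref{l:foot} applied to $yf(y,0,x)$ gives $\rho\leq\ceil{t/2}$. The number of rational points where $yf\neq0$ is
\[
(q-1)(q-t)+D+q-\rho,
\]
and we must show that it is at least $(q-1)(q-t+1)$. Suppose not. Then
\begin{equation}\label{eq:D}
D\leq\rho-2,\qquad\text{hence}\qquad 2D\leq t-3.
\end{equation}
In case (b), the last hypothesis also gives $D\geq q-t$.

Choose a Laurent monomial $M=y^\alpha z^\beta$ of degree $a$ with $0<\beta<u$. In $\fq[y^{\pm1},z][x]$, divide $x^q-xM^{q-1}$ by $f/y^i$, and let $R=\sum_kr_kx^{q-k}$ be the remainder. The division takes at most $q-t+1$ steps. So, apart from the term $-M^{q-1}$ in $r_{q-1}$, each $r_k$ is a linear combination of products of at most $q-t+1$ of the $c_j/y^i$, with indices adding up to $k$. Put $\tau=0$ in case (a) and $\tau=q-t+1$ in case (b). Then $\deg_zr_k<(k+\tau)u$. Being homogeneous, $r_k$ is a Laurent monomial times a polynomial in $\zeta$ of degree less than $k+\tau$.

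Let $s$ be the number of $\zeta$ with $D_\zeta>0$. The specialization of $R$ at $y,z\in\fq^*$ is zero exactly when $D_\zeta=0$. Thus every $r_k$ vanishes at $q-1-s$ values of $\zeta$, and $r_k=0$ whenever $k+\tau\leq q-1-s$. This gives
\[
\deg_xR\leq s+\tau.
\]
If $D_\zeta>0$, the roots of $f$ in $\fq$ are roots of the nonzero specialization of $R$, so $D_\zeta\geq t-s-\tau$. Hence, if $s\geq1$,
\[
D\geq s\max\{1,t-s-\tau\}\geq t-\tau-1.
\]
In case (a) this reads $D\geq t-1$. In case (b) it gives $2D\geq D+q-t\geq t-2$. Both contradict \eqref{eq:D}.

So $s=D=0$. In case (a), $R$ does not involve $x$. In case (b), we get $t=q$ and $\deg_xR\leq1$. Moreover $u\mid qa$, so the degree $(q-1)a$ of the coefficient of $x$ in $R$ is not a multiple of $u$, and this coefficient is divisible by $z$. In both cases, for each $y\in\fq^*$, the polynomial $f(y,0,x)$ divides $x^q-c$ for some $c\in\fq$. Therefore $\rho\leq1$, again contradicting \eqref{eq:D}.
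\end{proof}

We can now prove a slightly stronger form of the inequality in Theorem~\ref{t:A}.

\begin{thm}\label{t:Astrong}
Let $f$ be a nonzero form of positive degree. If $\|b\|\leq t$ for every monomial $x^b$ of $f$, then $\pi(f)\geq\psi(t)$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:foot} and \eqref{eq:spread}, we may assume $2\leq t\leq q$. We use induction on $m+|\{i : n_i>1\}|$, the case $m=0$ being clear. If $n_m>1$, apply the induction hypothesis to $\tilde f$. So let $n_m=1$, and let $s$ be the largest index with $n_s>1$, or $s=0$ if there is none. The variables $x_{s+1},\dots,x_m$ can be permuted or deleted without changing the other $n_i$. In particular, we may assume that they all occur in $f$.

Place any one of them, $x_j$, last. By Lemma~\ref{l:foot} and \eqref{eq:spread}, we are done unless $x_j^t$ is a monomial of $f$. So we may assume this for every $j>s$, and these variables then have a common weight $a=(\deg f)/t$. As a polynomial in them, $f$ has degree $t$, and its top part $H$ has constant coefficients. If $H$ is not a linear power, apply Lemma~\ref{l:second} for each value of $(x_0,\dots,x_s)$. Otherwise, after scaling $f$, a linear change of $x_{s+1},\dots,x_m$ gives $H=x_m^t$ and preserves the hypothesis. Repeating the preceding reductions, we are left with the case $m=s+1$.

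If $s=0$, then $f$ has at most $t$ roots in $x_1$ when $x_0\neq0$, and one root when $x_0=0$. This gives $\pi(f)\geq\psi(t)$.

Let $s\geq1$. We may assume $\gamma_s=1$. Then $u=n_s$ divides $w_0,\dots,w_{s-1}$ and is prime to $v=w_s$. If $u\mid a$, then $f$ is a polynomial in $x_s^u$. By Lemma~\ref{l:delorme}, applied with $x_s$ placed last, we may replace $x_s^u$ by a variable of weight $uv$. In the original order this turns $n_s$ into $1$ and changes neither the other $n_i$ nor the values $\|b\|$, so induction applies.

Finally, let $u\nmid a$. For $k\geq1$, the coefficient of $x_m^{t-k}$ has degree at most $ku$ in $x_s$, by hypothesis. Equality could only occur in the monomial $x_s^{ku}x_m^{t-k}$, which would force $a=uv$. So the inequality is strict. Apply Lemma~\ref{l:twist} with $P=\{0,\dots,s-1\}$. Every $f_c$ satisfies Lemma~\ref{l:division}(a) with $z=x_s$ and $x=x_m$, and the result follows.
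\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The inequality follows from Theorem~\ref{t:Astrong} and \eqref{eq:pi}. Suppose that $w$ is telescopic, and let $N_i$ be a monomial of degree $n_iw_i$ in $x_0,\dots,x_{i-1}$. Take $b$ of degree $d$ with $\|b\|=k_0+\dots+k_m=\kappa(d)$, and let $q\geq\kappa(d)$. With sets $C_i\subseteq\fq^*$ of size $k_i-1$, consider the form of degree $d$
\[
f=x_0^{b_0}\prod_{i\geq1,\ b_i>0}\Bigl(x_i^{b_i-(k_i-1)n_i}\prod_{c\in C_i}(x_i^{n_i}-cN_i)\Bigr).
\]
After the reduction of Lemma~\ref{l:delorme}, the $i$-th factor has $k_i$ roots in $x_i$ wherever $N_i\neq0$, and $N_i$ vanishes on a proportion at most $m/q$ of the points. Adding one variable at a time, we obtain
\[
\pi(f)\leq\prod_i\Bigl(1-\frac{k_i}q\Bigr)+\frac{m\kappa(d)}{q^2}=1-\frac{\kappa(d)}q+O(q^{-2}).
\]
By \eqref{eq:pi}, $f$ has at least $\kappa(d)q^{m-1}-O(q^{m-2})$ zeroes.
\end{proof}

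\section{Proof of the exact formula}\label{s:B}

In this section we assume \eqref{eq:two} and write
\[
y=x_0,\quad z=x_1,\quad u=w_0,\quad v=w_1,\quad L=uv.
\]
The pairs $(y,u)$ and $(z,v)$ play symmetric roles. For $b\in\NN^{m+1}$ put
\[
\ell(b):=\ell(b_0u+b_1v),\qquad \Pi(b):=\psi(\ell(b))\prod_{j\geq2}(1-b_j/q)_+ .
\]
For $J\subseteq\{0,1\}$, we call $b$ \emph{$J$-admissible} if it is admissible and $b_i>0$ for all $i\in J$. Let $\Delta_J(d)$ be the least value of $\Pi$ on the $J$-admissible vectors of degree $d$. By \eqref{eq:pi}, Theorem~\ref{t:B} says that the least value of $\pi$ on nonzero forms of degree $d$ is $\Delta_\emptyset(d)$. One inequality holds in all cases.

\begin{lem}\label{l:construct}
If $b$ is admissible, some product $f$ of variables and binomials has degree $\deg b$ and satisfies $\pi(f)=\Pi(b)$.
\end{lem}

\begin{proof}
Write $y^{b_0}z^{b_1}$ as $y^iz^j$ times a product of factors $y^v$ and $z^u$, where $i\leq v$ and $j\leq u$ are positive exactly when $b_0$ and $b_1$ are. Replace each of these factors by $y^v$ or by some $z^u-cy^v$, creating a new zero as long as this is possible. The resulting form $g$ has $\pi(g)=\psi(\ell(b))$. If $j\geq2$ and $b_j>0$, admissibility provides a monomial $M_j$ in $y,z$ of degree $w_j$ that is nonzero wherever $g$ is. Multiply $g$ by $b_j$ factors $x_j-cM_j$, using $\min\{b_j,q\}$ distinct values of $c$.
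\end{proof}

For the other inequality we need a stronger statement, suited to induction. Given a nonzero form $f$ of degree $d$, let $J$ be the set of $i\in\{0,1\}$ with $x_i\mid f$. We call $f$ \emph{good} if $\pi(f)\geq\Delta_J(d)$. This number is defined, as one sees by replacing every $x_j$, $j\geq2$, in a monomial of $f$ by a monomial in $y,z$. If $g(y,z)x_2^{b_2}\cdots x_m^{b_m}$ is the leading term of $f$ for any lexicographic order on $x_2,\dots,x_m$, then counting roots and using \eqref{eq:line} gives
\begin{equation}\label{eq:lead}
\pi(f)\geq\psi(\ell(\deg g))\prod_{j\geq2}(1-b_j/q)_+ .
\end{equation}

\subsection{Case of equal weights}

\begin{prop}\label{p:equal}
If $w_2=\dots=w_m=a\leq L$, then every nonzero form is good.
\end{prop}

\begin{proof}
Let $f$ have degree $d$, and ordinary degree $t$ in $x_2,\dots,x_m$. By \eqref{eq:line} we may assume $t\geq1$. Let $f^{\rm top}$ be the part of degree $t$ in these variables. Its coefficients are forms in $y,z$ of degree $e=d-ta$, so
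\begin{equation}\label{eq:top}
\pi(f)\geq\psi(\ell(e))(1-t/q)_+ .
\end{equation}
We may therefore assume that
\begin{equation}\label{eq:non}
\text{no vector $(i,j,t,0,\dots,0)$ of degree $d$ is $J$-admissible.}
\end{equation}
In particular $\ell(e)\leq1$, so $e\leq L$. Fix a monomial $M$ in $y,z$ of degree $a$. Let $0\leq k<t$. In a monomial of $f^{\rm top}$, replace the part in $x_2,\dots,x_m$ by $M^{t-k}x_2^k$. The result is $J$-admissible, so it suffices to prove that $\pi(f)$ is at least one of the numbers
\[
A_k:=\psi(\ell(d-ka))(1-k/q)_+\qquad(0\leq k<t).
\]
By \eqref{eq:non} we have $\ell(e+a)>\ell(e)$, hence
\begin{equation}\label{eq:At}
A_{t-1}\leq\psi(\ell(e))\psi(t).
\end{equation}
With \eqref{eq:top}, this settles the cases $t=1$ and $t>q$. Let $2\leq t\leq q$.

\smallskip
\emph{Step 1: reduction to $m=2$.} Suppose first that $f^{\rm top}=g(y,z)H(x_2,\dots,x_m)$. If $H$ is not a linear power, Lemma~\ref{l:second} and \eqref{eq:At} give $\pi(f)\geq A_{t-1}$. Otherwise we may assume $H=x_2^t$. If some $x_j$ with $j\geq3$ occurs in $f$, take a lexicographic order in which it is largest. The leading term has degree $k<t$ in $x_2,\dots,x_m$, and \eqref{eq:lead} gives $\pi(f)\geq A_k$. If none occurs, we are in the case $m=2$.

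If $f^{\rm top}$ does not factor in this way, then $e=L$ and $f^{\rm top}=y^vH_1+z^uH_2$ with $H_1,H_2$ linearly independent. Thus $J=\emptyset$, and by \eqref{eq:non} neither $u$ nor $v$ divides $a$. So $\ell(e+a)\geq3$ and $A_{t-1}\leq(1-2/q)\psi(t)$. If at most two of the $q+1$ members of the pencil spanned by $H_1,H_2$ are linear powers, Lemma~\ref{l:second} gives $\pi(f)\geq(1-1/q)^2\psi(t)\geq A_{t-1}$.

If three members are linear powers, then $\binom tk=0$ in $\fq$ for $0<k<t$. So $t$ is a power of the characteristic, and $H_i=\lambda_i^t$ for linear forms $\lambda_1,\lambda_2$. If $t<q$, then $t\leq q/2$ and
\[
\pi(f)\geq(1-q^{-2})(1-t/q)\geq(1-1/q)\psi(t)\geq A_{t-1}.
\]
If $t=q$, replace $\lambda_i^q$ by $\lambda_i$, which does not change the values of $f$. If the result has degree $k\geq2$ in $x_2,\dots,x_m$, its top coefficients are forms of degree $d-ka$, so $\pi(f)\geq A_k$. Otherwise it is affine in these variables. On $z=0$ its linear part is $y^v(\lambda_1+y^{(q-1)a/u}\lambda')$ for a linear form $\lambda'$, the second term being absent unless $u\mid(q-1)a$. Since $u\nmid a$, this linear part is nonzero for at least half of the $y\in\fq^*$. The same argument applies on $y=0$. Hence $\pi(f)\geq(q-1)q^{-2}(1-1/q)=(1-1/q)\psi(q)\geq A_{t-1}$.

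\smallskip
\emph{Step 2: $m=2$ and $J=\emptyset$.} Write $x=x_2$. Suppose that $u\mid a$. Since $z\nmid f$, the weight $u$ divides $d$, hence $e$, and \eqref{eq:non} forces $e=0$. As $\ell(ka)\leq k\ell(a)=k$, every monomial of $f$ has $\|b\|\leq t$. Theorem~\ref{t:Astrong} gives $\pi(f)\geq\psi(t)\geq A_{t-1}$. The case $v\mid a$ is symmetric.

So assume that neither $u$ nor $v$ divides $a$. Put $\eta=1$ if $e=L$, and $\eta=0$ otherwise. The coefficient of $x^t$ is nonzero for at least $q-1-\eta$ values of $\zeta$. By Lemma~\ref{l:foot}, $f$ has at most $\ceil{t/2}$ zeroes among the $q$ points with $z=0\neq y$, and likewise among those with $y=0\neq z$. So the number of rational points where $f\neq0$ is at least
\[
(q-1-\eta)(q-t)+2q-(t+1)\geq(q-1-\eta)(q-t+1).
\]
Since $\ell(e+a)\geq2+\eta$, this gives $\pi(f)\geq A_{t-1}$.

\smallskip
\emph{Step 3: $m=2$ and $J\neq\emptyset$.} Say $y\mid f$. Up to a constant, the coefficient of $x^t$ is $y^i$ with $1\leq i\leq v$. By \eqref{eq:non}, $u\nmid a$, so $a<L$ and $z\mid M$. Let $C$ be the set of $c\in\fq$ for which $x-cM$ divides $f$, let $k=|C|$, and write $f=f'\prod_{c\in C}(x-cM)$.

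Suppose $k\geq1$, and put $\Lambda=q^2\psi(\ell(d-(k-1)a))$. For $c\notin C$, the form $Mf'(y,z,cM)$ is nonzero, divisible by $yz$, and of degree $d-(k-1)a$. By \eqref{eq:line}, $f$ is nonzero at $\Lambda$ or more points of $\fq^3$ with $yz\neq0$ and $x=cM$. For $c\neq0$, the form $Mf'(y,0,cM)$ has the same three properties. Averaging over $c$ shows that $f$ is nonzero at $\Lambda$ or more points with $z=0$ and $xy\neq0$. Thus $\pi(f)\geq(q-k+1)\Lambda/q^3=A_{k-1}$.

Suppose $k=0$. For each $c\in\fq$, the form $f(y,z,cM)$ is nonzero at $q+1-\ell(d)$ or more points of $\PP(u,v)$. All of them have $y\neq0$, at most one has $z=0$, and none has $z=0$ if $u\nmid d$. In that last case $\pi(f)\geq A_0$. If $\ell(d)>t$, then \eqref{eq:top} gives $\pi(f)\geq\psi(t+1)\geq A_0$ as well. There remains the case $u\mid d$ and $\ell(d)\leq t$, in which $f$ is nonzero at $q(q-t)$ or more points of $\PP(w)$ with $yz\neq0$. For $j\geq1$, the coefficient of $x^{t-j}$ has degree $ja+iu<(j+1)L$, so its degree in $z$ is less than $(j+1)u$. Lemma~\ref{l:division}(b) and \eqref{eq:At} give $\pi(f)\geq A_{t-1}$.
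\end{proof}

\subsection{General case}

We use the following explicit Lang--Weil estimate \cite[Theorem 5.2 and Lemma 2.3]{CM}. If $h$ is irreducible over $\fq$ and has ordinary degree $\delta$, then
\begin{equation}\label{eq:CM}
1-\pi(h)\leq q^{-1}+\delta^2q^{-3/2}+5\delta^{13/3}q^{-2}.
\end{equation}

\begin{prop}\label{p:general}
In cases (i) and (iii) of Theorem~\ref{t:B}, every nonzero form is good.
\end{prop}

\begin{proof}
Both hypotheses persist when a variable $x_j$, $j\geq2$, is deleted. We use induction on $m$, the case $m=1$ being \eqref{eq:line}. Suppose that $f$ has degree $d$ and $\pi(f)<\Delta:=\Delta_J(d)$. By induction, all of $x_2,\dots,x_m$ occur in $f$. We write $\varepsilon_j$ for the $j$-th unit vector.

\smallskip
\emph{Step 1: leading coefficients.} For $j\geq2$, let $t_j$ be the degree of $f$ in $x_j$, and let $h_j$ be the coefficient of $x_j^{t_j}$. By induction, there is a $J$-admissible vector $b^{(j)}$ of degree $\deg h_j$, with $j$-th entry zero, such that $\pi(h_j)\geq\Pi(b^{(j)})$. Then
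\begin{equation}\label{eq:low}
\pi(f)\geq\Pi(b^{(j)}+t_j\varepsilon_j).
\end{equation}
So $b^{(j)}+t_j\varepsilon_j$ is not admissible. Also $\ell(b^{(j)})\leq1$, since otherwise its first two entries could be chosen positive. In the monomial with exponent $b^{(j)}+t_j\varepsilon_j$, replace one factor $x_j$ by a monomial in $y,z$. The result is $J$-admissible and has a larger value of $\ell$. Hence
\begin{equation}\label{eq:up}
\Delta\leq\psi(t_j)\,\Pi(b^{(j)}).
\end{equation}
If $w_j>L$, replace all the factors $x_j$ instead. The result is $J$-admissible with $\ell\geq t_j+1$, so $\Delta\leq\Pi(b^{(j)}+t_j\varepsilon_j)$, contradicting \eqref{eq:low}. Therefore $w_j\leq L$ for all $j\geq2$. By Proposition~\ref{p:equal}, these weights are not all equal. This settles case (i). From now on we assume (iii), and we put $a=\min_{j\geq2}w_j<L$.

\smallskip
\emph{Step 2: weights divisible by $u$ or $v$.} Let $P$ consist of $0$ and the indices $j\geq2$ with $u\mid w_j$. We claim that
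\begin{equation}\label{eq:claim}
\text{if $P\neq\{0\}$, then $f$ is not in the ideal $(x_j : j\in P)$.}
\end{equation}
The symmetric statement for $v$ then holds too. Suppose that the claim fails, and let $w_j=\alpha u$ be the least weight with index in $P\setminus\{0\}$. View $f$ as a polynomial in the variables outside $P$. Let $F$ be a nonzero coefficient of least degree $\delta u$, so that $\delta\geq1$, and put $k=\ceil{\delta/\alpha}$. By Theorem~\ref{t:NS}, $\pi(F)\geq\psi(k)$.

Hence, in Lemma~\ref{l:twist}, $f_c\neq0$ for a proportion at least $\psi(k)$ of the $c$. For these, $f_c/y^{(k-1)\alpha}$ is a form in fewer variables, of degree $d-(k-1)w_j$. It is divisible by $y$, and by $z$ if $z\mid f$. Choose $b$ minimizing $\Pi$ among the $(J\cup\{0\})$-admissible vectors of this degree in these variables. By induction and Lemma~\ref{l:twist},
\[
\pi(f)\geq\frac{\psi(k)}{1-1/q}\,\Pi(b)=\Pi(b+(k-1)\varepsilon_j)\geq\Delta.
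\]
This contradiction proves \eqref{eq:claim}.

\smallskip
\emph{Step 3: $d\leq4L^2$.} We first show that
\begin{equation}\label{eq:heavy}
\pi(f)\geq1-\frac1q\Bigl(2+\frac d{a+1}\Bigr).
\end{equation}
If neither $u$ nor $v$ divides $a$, choose $j\geq2$ with $w_j>a$. The vector $b^{(j)}$ is admissible with $\ell(b^{(j)})\leq1$, so it involves no $x_i$, $i\geq2$, of weight $a$. Then \eqref{eq:low} gives \eqref{eq:heavy}. If, say, $u\mid a$, then all the forms $f_c$ of Step 2 are nonzero, by \eqref{eq:claim}. Apart from $y$ and $z$, they involve only variables of weight at least $a+1$. As $L\geq a+1$, the monomials of $yf_c$ satisfy $\|b\|\leq2+d/(a+1)$. Lemmas~\ref{l:foot} and \ref{l:twist} give \eqref{eq:heavy}.

Suppose $d>4L^2$, and let $t$ be the largest integer with $d-ta>L$. Then $t\geq(d-L)/a-1$ and $\ell(d-ta)\geq2$, so $\Delta\leq(1-t/q)_+$. As $\Delta>\pi(f)\geq0$, \eqref{eq:heavy} gives $t<2+d/(a+1)$. Hence $d<(3a+L)(a+1)\leq4L^2$, a contradiction.

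\smallskip
\emph{Step 4: irreducible factors.} Let $r\leq d$ be the number of distinct irreducible factors of $f$ over $\fq$. By Step 3, $q\geq(3L)^9\geq16d^{13/3}$. So \eqref{eq:CM} gives
\begin{equation}\label{eq:r}
\Delta>\pi(f)\geq1-\frac rq-\frac{d^2}{q^{3/2}}-\frac{5d^{13/3}}{q^2}\geq1-\frac{r+1}q+\frac{d^2}{q^2}\geq\Bigl(1-\frac1q\Bigr)^{r+1}.
\end{equation}

Suppose first that $J=\emptyset$. Put $\nu(b)=\ell(b)+\sum_{j\geq2}b_j$. As $\Pi(b)\leq(1-1/q)^{\nu(b)}$, we have $\nu(b)\leq r$ for all admissible $b$ of degree $d$. The same holds for every $b$ of degree $d$. Indeed, replacing one factor $x_j$ that violates admissibility by a monomial in $y,z$ does not decrease $\nu$, and at most two such replacements give an admissible vector.

Let $h$ be an irreducible factor of $f$ involving some $x_j$, $j\geq2$, of weight $a$. Each of the other $r-1$ factors either involves some $x_i$ with $i\geq2$, or is a form in $y,z$ with at least two monomials. So its degree lies in $w_i+\gen w$ or in $L+\gen w$. Therefore
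\[
d=a+kL+\sum_{i\geq2}b_iw_i+\gamma,\qquad k+\sum_{i\geq2}b_i=r-1,
\]
with $\gamma\in\gen w$ and $\gamma\geq\deg h-a$. If the summand $a$ is represented by $x_j$, we get a vector with $\nu=r+\ell(\gamma)$. Hence $\gamma=0$ and $\deg h=a$. If it is represented by a monomial in $y,z$, we get $\nu=r-1+\ell(a)$. Hence $\ell(a)=1$, and we may assume $u\mid a$. Since $a<L$, the only monomial of degree $a$ in $y,z$ is $y^{a/u}$. So $h$ involves only variables with index in $P$, contradicting \eqref{eq:claim}.

Suppose now that $J\neq\emptyset$, say $y\mid f$. By \eqref{eq:claim}, $u\nmid w_j$ for all $j\geq2$. By Step 1, $b^{(j)}=(i_j,0,\dots,0)$ with $1\leq i_j\leq v$. The degree of $h_j/y$ is then a multiple of $u$ less than $L$, so $h_j$ is a constant times $y^{i_j}$. By \eqref{eq:up} and \eqref{eq:r}, $t_j\leq r-1$. But the $r-1$ factors of $f$ other than $y$ do not divide $h_j$, so they all involve $x_j$. Hence all $t_j$ equal $t:=r-1$. Moreover these factors are simple and of degree one in each $x_j$, with a coefficient dividing $h_j$. Thus
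\[
f=y^i\prod_{k=1}^t\bigl(\lambda_k+g_k(y,z)\bigr),
\]
where $\lambda_k$ is a linear form in $x_2,\dots,x_m$ whose coefficients are nonzero constants times powers of $y$. The $k$-th factor has degree congruent to $w_2$ modulo $u$, so $z\mid g_k$. Note that $t\leq q$, by \eqref{eq:up}.

Fix $y\in\fq^*$. If the $\lambda_k$ are not all proportional, Lemma~\ref{l:second} applies for every $z$. If they are, then $f$ is nonzero on a proportion $1-1/q$ of the points when $z=0$, and at least $1-t/q$ when $z\neq0$. In both cases the mean over $z$ is at least $\psi(t)$. So $\pi(f)\geq(1-1/q)\psi(t)\geq\Delta$ by \eqref{eq:up}, a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Lemma~\ref{l:construct}, we must show that $\pi(f)\geq\Delta_\emptyset(d)$ for every nonzero form $f$ of degree $d$. Proposition~\ref{p:general} does so in cases (i) and (iii). In case (ii), write $d=ta$ with $a=\min\{L,w_2,\dots,w_m\}$. Then $\Delta_\emptyset(d)\leq\psi(t)$. Indeed, use $y^{tv}$ if $a=L$, and $x_j^{t-1}$ times a monomial in $y,z$ if $a=w_j$.

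Let $x_j$, $j\geq2$, occur in $f$, and apply \eqref{eq:lead} with $x_j$ as the largest variable. If $\ell(\deg g)\geq2$, the bound is the value of $\Pi$ at an admissible vector. If $\ell(\deg g)=1$, then $\sum_{i\geq2}b_i\leq t-1$ and the bound is at least $\psi(t)$. If $g$ is constant, then by \eqref{eq:spread} the bound is at least $\psi(t)$ unless $b_j=t$, in which case $w_j=a$. So we may assume that all the $x_j$, $j\geq2$, occurring in $f$ have weight $a$, and Proposition~\ref{p:equal} applies.
\end{proof}

\section{The planes $\PP(2,3,5)$ and $\PP(3,4,5)$}\label{s:ex}

For $(u,v)=(2,3)$ we have $\ell(e)=\ceil{e/6}+1$ if $e\equiv5\pmod6$, and $\ell(e)=\ceil{e/6}$ otherwise. Theorem~\ref{t:B}(i) takes the following form.

\begin{cor}\label{c:235}
For every $q$ and every $d\geq2$,
\[
e_q(d;2,3,5)=q^2+q+1-\min_k\,(q-k)_+\bigl(q+1-\ell(d-5k)\bigr)_+,
\]
where $k$ runs over $0$ and the positive integers with $d-5k=5$ or $d-5k\geq7$. In particular $e_q(5t;2,3,5)=(t+1)q-t+2$ for $2\leq t\leq q+1$, and \eqref{eq:conj} holds.
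\end{cor}

\begin{proof}
Only the last sentence needs checking. For $d=5t$, the value $k=t-1$ gives $(q-t+1)(q-1)$. For $k=t-j$ with $j\geq2$ we have $\ell(5j)\leq j$, so the product is at least $(q-t+j)(q+1-j)\geq q(q-t+1)$. For $d=7$ only $k=0$ occurs, and it gives $q(q-1)$. For $d=12$ the minimum is $(q-1)^2$, at $k=1$.
\end{proof}

\begin{rem}
For $q=5$ and $q=7$, Corollary~\ref{c:235} agrees with the computations in \cite[Table 1]{NS}, except at $(q,d)=(7,40)$. That table is derived from minimum distances, so it does not see forms vanishing at every rational point. The form $x_0x_1\bigl(x_2^q-x_2(x_0x_1)^{q-1}\bigr)$, of degree $5q+5$, is one of these.
\end{rem}

It was tentatively conjectured in \cite{ACGLOR} that $e_q(d;w)$ is always attained by a monomial times binomials from a single pencil. Theorem~\ref{t:B} confirms this idea in the cases it covers, provided that several pencils are allowed. With three generators even this weaker statement fails.

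\begin{prop}\label{p:345}
Let $w=(3,4,5)$, let $q\geq97$ with $q\equiv1\pmod3$, and let $d=5(q-1)$. Then
\[
e_q(d;w)\geq\tfrac23(q-1)^2>(d/8+3)q+1.
\]
A form of degree $d$ has at most $d/8+3$ distinct irreducible factors over $\overline{\mathbb F}_q$. If it is a product of variables and binomials, it has at most $(d/8+3)q$ zeroes.
\end{prop}

\begin{proof}
Put $r=(q-1)/3$ and $f=x_0^{5r}+x_0^rx_1^{3r}+x_2^{3r}$, a form of degree $d$. On $(\fq^*)^3$ it equals $\chi^2+\chi+1$, where $\chi=x_0^r$ is a cube root of unity. So it vanishes on two thirds of the $(q-1)^2$ points with nonzero coordinates. The strict inequality amounts to $(q-1)^2>87(q-1)+96$.

Each degree below $8$ contains at most one monomial, so an irreducible form other than a variable has degree at least $8$. Up to a constant, a homogeneous binomial is a monomial times $A^g-cB^g$, where $A,B$ are monomials of equal degree and $A/B$ has a primitive exponent vector. It has degree at least $8g$. Since $A/B$ is equidistributed on $(\fq^*)^3$, it has at most $g(q-1)$ zeroes with nonzero coordinates. There are $3q$ other rational points.
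\end{proof}

The degree in this example is divisible by $\operatorname{lcm}(w)=60$ whenever $q\equiv1\pmod{12}$. The example also shows that, for general weights, $\kappa(d)$ cannot be replaced in Theorem~\ref{t:A} by the largest number of irreducible components of a hypersurface of degree $d$, although that number governs $e_q(d;w)$ when $d$ is fixed and $q$ grows.

\end{document}
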